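\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example 1}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cor}{\mathbb{C}}

\begin{document}

\title{Irrational random utility models on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caliari and Petri proved that, when the observed collection of menus is rich, aggregate choices can come from a population without preference maximizers exactly when they obey a family of Fr\'echet inequalities, the correlation bounds. We remove the assumption on the menus. On every finite domain, the largest fraction of irrational decision-makers compatible with the data is the value of a fractional packing of revealed preference cycles, capped at one. This gives a characterization by weighted correlation bounds and a polynomial-time test. We then determine the domains on which the unweighted bounds always give this fraction. They include every domain that contains the binary menus, but recognizing them is coNP-complete. In general the weights are indispensable: a random utility model on $N$ alternatives may pass every unweighted bound although at most a fraction $O(1/\log N)$ of its population can be irrational.
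\end{abstract}

\maketitle

\noindent{\small\textbf{Keywords}: Stochastic choice, random utility models, rationality, incomplete domains.}

\noindent{\small\textbf{JEL Classification}: C61, D00, D90.}

\section{Introduction}

A random utility model (RUM) describes the choice frequencies of a population of preference maximizers \citep{MR}. The same frequencies may also be produced by a population in which nobody maximizes a preference. \citet{CP} call data with such an explanation a \emph{random non-utility model} (RNUM), and an \emph{irrational RUM} (I-RUM) if they are a RUM as well. Their main theorem characterizes both classes by \emph{correlation bounds}, which limit how closely the data may agree with any one preference.

That theorem requires all binary and ternary menus to be observed or, more generally, the domain to be \emph{rich}. The requirement excludes the most familiar experimental design, in which subjects face all pairs of alternatives and nothing else. It is also not guaranteed in field data, where the analyst does not select the menus. One might hope that richness is only a convenience of the proof. The following example shows that, without it, a new kind of restriction appears.

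\begin{example}
A canteen is open on five days, indexed modulo $5$. On day $i$ it offers a special $s_i$, available on no other day, and three regular dishes $a_{i-1},a_i,a_{i+1}$. One third of the diners order $a_i$ and the others order $s_i$. These data are a RUM, because they arise from equal shares of the three rational types below.

\begin{center}
\smallskip
\begin{tabular}{c|ccc}
\hline\hline
Menu & $c_1$ & $c_2$ & $c_3$\\ \hline
$s_1a_5a_1a_2$ & $a_1$ & $s_1$ & $s_1$\\
$s_2a_1a_2a_3$ & $s_2$ & $a_2$ & $s_2$\\
$s_3a_2a_3a_4$ & $a_3$ & $s_3$ & $s_3$\\
$s_4a_3a_4a_5$ & $s_4$ & $a_4$ & $s_4$\\
$s_5a_4a_5a_1$ & $s_5$ & $s_5$ & $a_5$\\
\hline\hline
\end{tabular}
\smallskip
\end{center}

A diner is irrational precisely when she skips the special on two consecutive days $i$ and $i+1$, for then she reveals each of $a_i,a_{i+1}$ to be better than the other. The reasoning behind the correlation bounds runs as follows. A diner who takes the special on days $1$, $3$ and $5$ is rational whatever she does on the other days, so the fraction of irrational diners is at most $\frac13+\frac13+\frac13=1$. No argument of this form does better (Lemma \ref{lem:ring}).

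Nevertheless, the data are not an I-RUM. An irrational diner skips the special at least twice, while the average diner skips it $5/3$ times. Hence at most $5/6$ of the diners are irrational.
\end{example}

The second argument counts each skipped special as one half of a mistake. Our main result (Theorem \ref{thm:main}) says that weights of this kind are all that is missing. On an arbitrary domain, data are an RNUM if and only if they satisfy \emph{weighted correlation bounds}. The same inequalities give the largest possible fraction of irrational decision-makers, and this fraction can be computed in polynomial time, together with a population that attains it.

The rest of the paper asks when the weights can be dropped. Theorem \ref{thm:exact} gives a necessary and sufficient condition on the domain. Richness is the case in which the condition is vacuous. The condition also holds whenever all binary menus are observed, and there we obtain the bounds explicitly (Theorem \ref{thm:binary}). We then show that deciding it is coNP-complete (Theorem \ref{thm:hard}), and that the unweighted bounds can be off by a factor of order $\log N$, but never by more than one of order $\log N\log\log N$ (Theorem \ref{thm:gap}). Finally, in the theory of demand, weights are unnecessary with two goods and any number of budgets, and necessary with three goods and three budgets (Proposition \ref{pro:demand}).

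\subsection{Related Literature}

The closest work is \citet{CP}. Theorems \ref{thm:main} and \ref{thm:irum} below extend their Theorems 3.4 and 4.3, their results on the fraction of irrational decision-makers (Propositions 5.3 and 5.6), and their generalization to rich domains (Appendix D). The observation that irrational individuals can look rational in the aggregate is due to \citet{Becker}. \citet{HS} bound the fraction of consumers who violate the weak axiom on a pair of budgets, and \citet{IR} study the problem with two goods and two budgets. The work of \citet{KS} and the network-flow formulations of \citet{CSZ} concern mixtures of rational types, whereas we describe mixtures of the remaining types.

Our methods come from three other literatures. First, sharp probability bounds under unknown dependence are linear programs \citep{Hailperin}. For monotone systems of two-state components, \citet{Zemel} and \citet{Weiss} reduce them to packing and covering problems, which are tractable for network reliability. The packing formula in Theorem \ref{thm:main} adapts this idea. Here the choices from a menu are mutually exclusive and irrationality is not monotone in them, so that cycles must avoid using a menu twice.

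Second, \citet{ACGL} for subsets of the cube, and \citet{AL} for subsets of general product sets, show that integrality of the associated covering polyhedron can be checked locally, one point at a time. Theorem \ref{thm:exact} is the counterpart of their theorem for revealed preference. We prove it directly, and show that a failure is always witnessed by a RUM. Recognizing integrality is coNP-complete for general covering problems \citep{DFZ}, but this does not imply Theorem \ref{thm:hard}, since a domain determines one covering problem for each preference and all of them must be controlled.

Third, Theorem \ref{thm:gap} transfers to our setting the known bounds on the integrality gap of directed feedback sets \citep{Seymour,ENSS}.

\section{Preliminaries}

Let $X$ be a set of $N$ alternatives. A \emph{domain} $\A$ is any collection of $K\geq1$ nonempty subsets of $X$, called menus. An \emph{observation} is a pair $(a,A)$ with $a\in A\in\A$. We write $E$ for the set of observations and $M=|E|$. For maps $v,v':E\to\mathbb{R}$ and $S\subseteq E$, let $v(S)=\sum_{e\in S}v(e)$ and $v\cdot v'=\sum_{e\in E}v(e)v'(e)$.

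A \emph{stochastic choice function} is a map $\rho:E\to[0,1]$ with $\sum_{a\in A}\rho(a,A)=1$ for each menu $A$. A \emph{choice function} $c$ selects one alternative $c(A)\in A$ from each menu, and we identify it with the set of observations $\{(c(A),A):A\in\A\}$. A \emph{preference} $P$ is a strict linear order on $X$, and $c_P$ selects the $P$-best alternative of each menu. A choice function is \emph{rational} if it equals some $c_P$, and \emph{irrational} otherwise.

A \emph{cycle} is a set of observations $\gamma=\{(a_1,A_1),\dots,(a_k,A_k)\}$, $k\geq2$, with distinct alternatives, distinct menus, and $a_{i+1}\in A_i$ for all $i$ modulo $k$.

\begin{lemma}\label{lem:cycle}
A choice function is irrational if and only if it contains a cycle.
\end{lemma}

\begin{proof}
Write $aRb$ if $a=c(A)$ and $b\in A\setminus\{a\}$ for some menu $A$. Then $c$ is rational if and only if $R$ extends to a linear order, that is, if and only if $R$ is acyclic. A cycle contained in $c$ makes $R$ cyclic. Conversely, a shortest cycle of $R$ has distinct alternatives, and the menus from which they are chosen are distinct because $c$ is a function.
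\end{proof}

\subsection{Representations}

A \emph{random choice model} (RCM) is a probability distribution $\mu$ on choice functions. It \emph{represents} $\rho$ if $\rho(e)=\mu(\{c:e\in c\})$ for all $e\in E$. We call $\rho$ a \emph{RUM} if it has a representation supported on rational choice functions, an \emph{RNUM} if it has one supported on irrational choice functions, and an \emph{I-RUM} if it is both. Let
\[
\I(\rho)=\max\big\{\mu(\{c: c\text{ is irrational}\}):\ \mu\text{ represents }\rho\big\}.
\]
Thus $\rho$ is an RNUM exactly when $\I(\rho)=1$.

To state the correlation bounds on an arbitrary domain, call a map $C$ with $\emptyset\neq C(A)\subseteq A$ for all menus a \emph{rational correspondence} if all of its selections are rational. Put $\Cor^\rho_C=\sum_{A\in\A}\sum_{a\in C(A)}\rho(a,A)$.

\begin{definition}[Correlation Bounds]\label{def:cb}
The \emph{correlation bounds} require $\Cor^\rho_C-[K-1]\leq0$ for every rational correspondence $C$. We also write
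\[
\F(\rho)=\min\Big\{1,\ \min_C\big(K-\Cor^\rho_C\big)\Big\},
\]
so that the bounds hold exactly when $\F(\rho)=1$.
\end{definition}

The number $K-\Cor^\rho_C$ is the total probability of the observations that $C$ omits. Every irrational choice function contains such an observation, so $\I(\rho)\leq\F(\rho)$.

\citet{CP} call a rational correspondence $C$ \emph{maximally rational} if every choice function that leaves $C$ at exactly one menu is irrational. They call a domain \emph{rich} if every rational choice function is a selection of a maximally rational correspondence, and they impose the bounds for these correspondences only. On a rich domain this agrees with Definition \ref{def:cb}. Indeed, if a rational correspondence $C'$ shares a selection with a maximally rational $C$, then changing that selection at one menu shows that $C'(A)\subseteq C(A)$ for all $A$.

\section{Random Non-Utility Models on arbitrary domains}

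The characterization uses two objects. The first formalizes the fractional count of mistakes in Example 1.

\begin{definition}[Weighted Correlation Bounds]
A \emph{penalty} is a map $w:E\to[0,1]$ that vanishes on some choice function and satisfies $w(\gamma)\geq1$ for every cycle $\gamma$. Put $\Cor^\rho_w=\sum_{e\in E}(1-w(e))\rho(e)$. The \emph{weighted correlation bounds} require, for every penalty $w$,
\[
\Cor^\rho_w-[K-1]\leq0,\qquad\text{or equivalently}\qquad w\cdot\rho\geq1.
\]
\end{definition}

By Lemma \ref{lem:cycle}, a choice function on which a penalty vanishes is rational. A penalty therefore fixes a preference and prices the departures from it, so that every way of becoming irrational costs at least one. The penalties form a finite union of polytopes, and only their finitely many vertices need to be checked.

A cycle contained in a correspondence extends to a selection, because its menus are distinct. Hence the penalties with values in $\{0,1\}$ are exactly the indicators of the sets of observations omitted by rational correspondences. They give back Definition \ref{def:cb}.

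The second object records how many decision-makers can be assigned a cycle.

\begin{definition}[Packing]
A \emph{packing} assigns a number $y_\gamma\geq0$ to each cycle so that $\sum_{\gamma\ni e}y_\gamma\leq\rho(e)$ for all $e\in E$. Its \emph{value} is $\sum_\gamma y_\gamma$. We write $\nu(\rho)$ for the largest value of a packing.
\end{definition}

\begin{example}[continued]
Let $w$ be $0$ on the specials, $\frac12$ on $a_i$ on day $i$, and $1$ on the observations that have probability zero. This is a penalty with $w\cdot\rho=5/6$. Giving weight $1/6$ to each of the five cycles formed by two consecutive days is a packing, and its value is also $5/6$.
\end{example}

The two numbers agree in general whenever either is below one. The following is our main result.

\begin{theorem}\label{thm:main}
Let $\rho$ be a stochastic choice function on an arbitrary domain.
\begin{enumerate}
\item $\rho$ is an RNUM if and only if it satisfies the weighted correlation bounds.
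\item More generally, with $w$ ranging over all penalties,
\[
\I(\rho)=\min\{1,\nu(\rho)\}=\min\Big\{1,\ \min_w\,w\cdot\rho\Big\}.
\]
\item If the probabilities are given as fractions, then $\I(\rho)$ and a representation that attains it can be computed in time polynomial in the size of the data.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof (sketch).} The complete proof is in Appendix \ref{app:main}. Averaging a penalty over the population bounds $\I(\rho)$ from above. In the other direction, a packing of value at most one tells each of a group of decision-makers which cycle to follow, and the unused probability always suffices to complete their choices. Linear programming duality connects the two bounds. Finally, although there may be exponentially many cycles, a best packing can be read off a flow problem of polynomial size.

\section{Irrational random utility models}

Restricting Theorem \ref{thm:main} to RUMs gives the characterization of I-RUMs.

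\begin{theorem}\label{thm:irum}
On every domain, a RUM is an I-RUM if and only if it satisfies the weighted correlation bounds.
\end{theorem}

We next determine where the simpler, unweighted bounds are enough.

\subsection{Exact domains}

A domain is \emph{exact} if $\I(\rho)=\F(\rho)$ for every $\rho$. On an exact domain, the correlation bounds characterize RNUMs and I-RUMs, and they also give the largest fraction of irrational decision-makers when it is below one.

Exactness depends on how small departures from a preference interact. Fix a rational choice function $c$. A \emph{deviation} is an observation not in $c$. For a set $S$ of deviations at distinct menus, $c\oplus S$ denotes the choice function that follows $S$ at these menus and $c$ elsewhere.

\begin{definition}
A deviation $e$ is \emph{free} if $c\oplus\{e\}$ is rational. Let $D_c$ be the set of free deviations. A \emph{conflict} is an inclusion-minimal set $H\subseteq D_c$ of deviations at distinct menus such that $c\oplus H$ is irrational. The \emph{conflict polytope} is
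\[
Q_c=\big\{z\in[0,1]^{D_c}:\ z(H)\geq1\text{ for every conflict }H\big\}.
\]
\end{definition}

\begin{lemma}\label{lem:local}
A map $w:E\to[0,1]$ that vanishes on a rational choice function $c$ is a penalty if and only if it equals $1$ on every deviation that is not free and its restriction to $D_c$ lies in $Q_c$.
\end{lemma}

\begin{proof}
If $w$ is a penalty and $c\oplus S$ is irrational, then $w(S)=w(c\oplus S)\geq1$ by Lemma \ref{lem:cycle}. This gives both conditions. Conversely, let $\gamma$ be a cycle and $S=\gamma\setminus c$. Then $c\oplus S$ contains $\gamma$ and is irrational. So $S$ contains either a deviation that is not free or a conflict, and $w(\gamma)\geq1$.
\end{proof}

\begin{theorem}\label{thm:exact}
The following statements about a domain are equivalent.
\begin{enumerate}
\item The domain is exact.
\item $\I(\rho)=\F(\rho)$ for every RUM $\rho$.
\item For every rational $c$, all vertices of $Q_c$ are $0$--$1$ vectors.
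\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:other}.
\end{proof}

Suppose that the domain is rich and that $c$ is a selection of the maximally rational correspondence $C$. The free deviations are those inside $C$, and they can be combined at will. So there are no conflicts, $Q_c$ is a cube, and we recover the theorem of \citet{CP}.

The next simplest case is that every conflict has two elements, so that the conflicts are the edges of a \emph{conflict graph} on $D_c$. This happens on every domain on which the weak axiom of revealed preference implies rationality, since a violation of the weak axiom involves only two menus.

\begin{corollary}\label{cor:graph}
Suppose that all conflicts have two elements. Then Theorem \ref{thm:main} holds with penalties restricted to the values $0,\frac12,1$, and $\F(\rho)\leq2\,\I(\rho)$. The domain is exact if and only if every conflict graph is bipartite.
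\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:cover} to $Q_c$, and use Lemma \ref{lem:local} and Theorem \ref{thm:exact}. Rounding $\frac12$ up to $1$ gives the inequality.
\end{proof}

\subsection{Domains that contain the binary menus}

Call a pair of alternatives \emph{open} at $P$ if they are adjacent in $P$ and are not the two $P$-best alternatives of any menu with three or more elements. To \emph{reverse} a binary menu is to choose its other alternative.

\begin{lemma}\label{lem:open}
Let $\A$ contain all binary menus. The free deviations from $c_P$ are the reversals of the open pairs. Reversing a set of open pairs gives a rational choice function if they are pairwise disjoint, and creates a cycle on three binary menus otherwise.
\end{lemma}

\begin{proof}
The binary choices of a rational choice function determine its preference. A free deviation must therefore occur at a binary menu, and it must lead to a preference that differs from $P$ on one pair. That pair is adjacent. Swapping it changes the choice from a menu exactly when it consists of the two best alternatives of that menu. This proves the first claim.

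Now swap several disjoint open pairs. The best alternative of a larger menu is overtaken at most by its partner, which is not in that menu. So only the swapped binary menus are affected, and the result is rational. If instead $xPyPz$ and both $\{x,y\}$ and $\{y,z\}$ are reversed, then $z$ is chosen over $y$, $y$ over $x$, and $x$ over $z$.
\end{proof}

\begin{theorem}\label{thm:binary}
Every domain that contains all binary menus is exact. On such a domain,
\[
\I(\rho)=\min\Big\{1,\ \min_{P,\,\mathcal{M}}\ \sum_{A\in\A\setminus\mathcal{M}}\big[1-\rho(c_P(A),A)\big]\Big\},
\]
where $P$ ranges over preferences and $\mathcal{M}$ over collections of pairwise disjoint pairs that are open at $P$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:open}, each conflict graph is a subgraph of a path, so Corollary \ref{cor:graph} applies. By Lemma \ref{lem:local}, a $0$--$1$ penalty that vanishes on $c_P$ is zero on the reversals of such a collection $\mathcal{M}$ and one on all other deviations.
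\end{proof}

If the ternary menus are observed too, only the bottom pair of $P$ is open, and the formula reduces to that of \citet{CP}. If only binary menus are observed and $N\geq3$, every adjacent pair is open, conflicts exist, and the domain is not rich. Theorem \ref{thm:binary} then describes all mixtures of intransitive tournaments by explicit inequalities. For mixtures of transitive tournaments, that is, for RUMs on the same domain, finding such a description is a notoriously hard problem \citep{Fishburn}.

\section{Discussion I -- The limits of the correlation bounds}

We first isolate the obstruction in Example 1, which is the case $n=5$ of the following lemma.

\begin{lemma}\label{lem:ring}
Let $c$ be rational and $n\geq5$ odd. Let $f_1,\dots,f_n$ be deviations at distinct menus such that, for $S\subseteq\{f_1,\dots,f_n\}$, the function $c\oplus S$ is irrational exactly when $S$ contains two cyclically consecutive elements. Let $\rho$ give probability $p=2/(n+1)$ to each $f_i$ and all remaining probability to the choices of $c$. Then $\rho$ is a RUM and satisfies the correlation bounds, but $\I(\rho)=n/(n+1)$.
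\end{lemma}

\begin{proof}
Split the $f_i$ into three classes, none containing consecutive elements. Carrying out each class with probability $p\leq1/3$, and following $c$ otherwise, shows that $\rho$ is a RUM. In any representation an irrational decision-maker makes at least two deviations and the average is $np$, so $\I(\rho)\leq np/2$. Giving probability $p/2$ to each $c\oplus\{f_i,f_{i+1}\}$ and the rest to $c$ attains this bound.

Let $C$ be a rational correspondence. If $c$ is a selection of $C$, then $C$ omits one of any two consecutive $f_i$, hence at least $(n+1)/2$ of them, with total probability at least one. Otherwise $C$ omits an observation of $c$. Either this observation has probability one, or it has probability $1-p$ and lies at the menu of some $f_i$. In the latter case $C$ also omits an observation of $c\oplus\{f_i,f_{i+1}\}$, which is a different one and has probability at least $p$.
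\end{proof}

\subsection{Recognizing exact domains}

Condition (3) of Theorem \ref{thm:exact} refers to every preference. Unless $\mathrm{P}=\mathrm{NP}$, it cannot be replaced by a condition that is checkable in polynomial time.

\begin{theorem}\label{thm:hard}
Deciding whether a domain is exact is coNP-complete, even if all menus have two or three alternatives. For such domains it is also coNP-hard to decide whether the correlation bounds characterize RNUMs, and whether they characterize I-RUMs among RUMs.
\end{theorem}

\begin{proof}
See Appendix \ref{app:other}.
\end{proof}

The construction also shows that the hypothesis of Theorem \ref{thm:binary} leaves little room. On seven alternatives, deleting two suitable menus from the domain of all pairs already produces a RUM that satisfies the correlation bounds and is not an I-RUM.

\subsection{The size of the error}

In Example 1 the correlation bounds overlook one sixth of the population. They can overlook almost all of it.

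\begin{theorem}\label{thm:gap}
There is an absolute constant $\kappa$ with the following properties.
\begin{enumerate}
\item For infinitely many $N$ there are a domain of binary menus on $N$ alternatives and a RUM $\rho$ that satisfies the correlation bounds although $\I(\rho)\leq\kappa/\log N$.
\item On every domain with $N\geq3$ alternatives, every $\rho$ satisfies
\[
\F(\rho)\leq\kappa\,(\log N)(\log\log N)\,\I(\rho).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:other}.
\end{proof}

If all nonzero values of a penalty are at least $\delta$, rounding them up to one multiplies $w\cdot\rho$ by at most $1/\delta$. Part (1) therefore implies that no fixed finite set of weights makes Theorem \ref{thm:main} true on all domains.

\section{Discussion II -- The theory of demand}

Consider $L$ goods and distinct budgets $B_j=\{x\in\mathbb{R}^L_+:p_j\cdot x\leq1\}$, $j=1,\dots,J$, with strictly positive prices. The analyst observes the distribution of demand on each budget hyperplane. We assume that it puts no mass on the other hyperplanes.

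Following \citet{KS}, remove the intersections and divide each hyperplane into \emph{patches}, where two bundles share a patch if they belong to the same budgets. Let $X$ be the set of patches and let $A_j$ consist of the patches contained in $B_j$. The data define a stochastic choice function $\rho$ on $\{A_1,\dots,A_J\}$, and $\rho(\cdot,A_j)$ is supported on the patches of the $j$th hyperplane.

A consumer satisfies the strong axiom of revealed preference exactly when her choice of patches is rational. Moreover, any representation of $\rho$ lifts to bundles, by drawing each bundle from the observed distribution conditional on its patch. Hence $\I(\rho)$ is the sharp upper bound on the fraction of consumers who violate the strong axiom, and Theorem \ref{thm:main} determines it for any number of goods and budgets. Whether weights are needed depends on the number of goods.

\begin{proposition}\label{pro:demand}
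With two goods, $\I(\rho)=\F(\rho)$ for all such data and any number of budgets. With three or more goods, there are data on three budgets with $\F(\rho)=1$ and $\I(\rho)=3/4$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:other}.
\end{proof}

\section{Concluding remarks}

The possibility of a fully irrational population can be characterized, and tested efficiently, without any assumption on the observed menus. Richness serves to make all the weights equal to zero or one.

\citet{CP} record a broader question of Ran Spiegler: when can data be represented by the negation of a model? Parts (1) and (2) of Theorem \ref{thm:main} hold, with the same proof, for any nonempty set of choice functions in place of the rational ones. One replaces cycles by the minimal partial choice functions that have no extension in the set. Our proof of part (3), in contrast, uses the structure of revealed preference.

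Two points are not settled here. We do not close the factor $\log\log N$ between the two parts of Theorem \ref{thm:gap}. Also, exactness concerns all values of $\I(\rho)$, and we do not determine whether the correlation bounds can characterize RNUMs on a domain that is not exact.

\appendix

\section{Auxiliary results}

\subsection{Results from the literature}

Besides duality and the polynomial solvability of linear programming \citep{Schrijver}, we use the following results. To avoid confusion with cycles of observations, a simple directed cycle in a digraph is called a \emph{circuit}.

\begin{lemma}[see \citealp{NT}]\label{lem:cover}
For a graph with vertex set $V$, consider the polytope of all $z\in[0,1]^V$ with $z_u+z_v\geq1$ for every edge $uv$. Its vertices have coordinates in $\{0,\frac12,1\}$. They are all $0$--$1$ vectors if and only if the graph is bipartite.
\end{lemma}

\begin{lemma}[\citealp{Seymour}; \citealp{ENSS}]\label{lem:fvs}
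Consider a digraph with at most $n$ vertices, $n\geq3$, and vertex costs $q\geq0$. If $z\geq0$ has total at least one on the vertices of every circuit, then some set of vertices meets every circuit and has cost $O(\log n\log\log n)\,q\cdot z$.
\end{lemma}

\begin{lemma}[\citealp{LPS}]\label{lem:lps}
For infinitely many even $n$ there is a simple $6$-regular graph on $n$ vertices with girth at least $\frac23\log_5n$ whose second largest adjacency eigenvalue is at most $2\sqrt5$.
\end{lemma}

\subsection{The digraph of observations}

Let $\Gamma$ be the digraph on $E$ with an arc $(a,A)\to(b,B)$ whenever $b\in A$, $b\neq a$ and $B\neq A$. A circuit of $\Gamma$ may use a menu twice, so it need not be a cycle. The next lemma shows that this does no harm.

\begin{lemma}\label{lem:gamma}
Every cycle is the vertex set of a circuit of $\Gamma$. The vertex set of every closed walk of positive length in $\Gamma$ contains a cycle, which can be found in polynomial time.
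\end{lemma}

\begin{proof}
The first claim is immediate. For the second, repeat the walk $(a_1,A_1),(a_2,A_2),\dots$ periodically and consider the sequence $a_1,A_1,a_2,A_2,\dots$. Choose two equal terms as close to each other as possible. Terms two places apart are distinct, so the chosen terms are $2j$ places apart with $j\geq2$.

If $a_i=a_{i+j}$, take the observations with indices $i,\dots,i+j-1$, and note that $a_i\in A_{i+j-1}$. If $A_i=A_{i+j}$, take those with indices $i+1,\dots,i+j$, and note that $a_{i+1}\in A_{i+j}$. In both cases the alternatives and the menus are distinct by the choice of the two terms, so we have a cycle.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{The necessity of the weighted correlation bounds}

Let $\mu$ represent $\rho$ and let $w$ be a penalty. Every irrational $c$ has $w(c)\geq1$ by Lemma \ref{lem:cycle}. The mass of the irrational choice functions is thus at most $\sum_c\mu(c)w(c)=w\cdot\rho$. Hence
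\begin{equation}\label{eq:nec}
\I(\rho)\leq\min\Big\{1,\ \min_w\,w\cdot\rho\Big\}.
\end{equation}

\subsection{The sufficiency of the weighted correlation bounds}

\begin{lemma}\label{lem:fill}
If $y$ is a packing of value $t\leq1$, then $\rho$ has a representation in which a fraction at least $t$ is irrational.
\end{lemma}

\begin{proof}
Let $r(e)=\rho(e)-\sum_{\gamma\ni e}y_\gamma\geq0$ and $r_A=\sum_{a\in A}r(a,A)$. Draw a \emph{type}, equal to the cycle $\gamma$ with probability $y_\gamma$ and to the empty set with probability $1-t$. A cycle uses each menu at most once, so the probability that the type does not use $A$ is exactly $r_A$.

Let the decision-maker follow her type at the menus it uses. At any other menu $A$, let her choose $a$ with probability $r(a,A)/r_A$. If $r_A=0$, this case has probability zero. The overall probability of $e=(a,A)$ is $\sum_{\gamma\ni e}y_\gamma+r(e)=\rho(e)$. Everyone whose type is a cycle is irrational.
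\end{proof}

\begin{lemma}\label{lem:dual}
If $\nu(\rho)<1$, there is a penalty $w$ with $w\cdot\rho=\nu(\rho)$ that vanishes on a choice function contained in the support of $\rho$.
\end{lemma}

\begin{proof}
By duality, $\nu(\rho)$ is the minimum of $w\cdot\rho$ over all $w\geq0$ with $w(\gamma)\geq1$ for every cycle. Take a minimizer. Truncating it at one preserves feasibility and optimality, so we may assume $w\leq1$.

Let $y$ be an optimal packing, and define $r$ as in the previous proof. For each menu, $r_A\geq1-\nu(\rho)>0$, so some $a\in A$ has $r(a,A)>0$. Then $\rho(a,A)>0$, and $w(a,A)=0$ by complementary slackness. Selecting one such $a$ from each menu gives the required choice function.
\end{proof}

Scaling down an optimal packing if necessary, Lemma \ref{lem:fill} gives $\I(\rho)\geq\min\{1,\nu(\rho)\}$. Lemma \ref{lem:dual} gives $\min\{1,\nu(\rho)\}\geq\min\{1,\min_w w\cdot\rho\}$. Together with \eqref{eq:nec}, this proves part (2). Part (1) is the case $\I(\rho)=1$.

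\subsection{Computation}

For each $e\in E$, introduce a nonnegative circulation $\phi_e$ on the arcs of $\Gamma$. Write $\phi_e(f)$ for its flow through the vertex $f$. Consider the linear program
\begin{equation}\label{eq:lp}
\max\ \sum_{e\in E}\phi_e(e)\qquad\text{subject to}\qquad\sum_{e\in E}\phi_e(f)\leq\rho(f)\quad\text{for all }f\in E.
\end{equation}
It has at most $M^3$ variables and $O(M^2)$ constraints besides nonnegativity. We claim that its value is $\nu(\rho)$.

Given a packing, pick one observation $e$ in each cycle $\gamma$ and add to $\phi_e$ a flow of $y_\gamma$ around $\gamma$. This gives a feasible solution of the same value. Conversely, given a feasible solution, decompose each $\phi_e$ into at most $M^2$ weighted circuits and retain those through $e$. Their weights sum to $\phi_e(e)$. Replacing each retained circuit by a cycle that it contains (Lemma \ref{lem:gamma}) gives a packing of the same value.

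An optimal packing with at most $M^3$ cycles can therefore be found in polynomial time. The proof of Lemma \ref{lem:fill} does not require the remaining choices to be independent across menus. We can generate them from a single uniform draw, by dividing $[0,1]$ for each menu into intervals of lengths $r(a,A)/r_A$. Each type then gives rise to at most $M$ choice functions, and the representation can be listed in polynomial time. This proves part (3). \qed

\section{Other proofs omitted from the main text}\label{app:other}

\subsection{Proof of Theorem \ref{thm:exact}}

Suppose (3) holds. By Lemma \ref{lem:local}, the minimum of $w\cdot\rho$ over all penalties is attained at a $0$--$1$ penalty, so Theorem \ref{thm:main} gives (1). Clearly (1) implies (2).

Suppose (3) fails at $c$. Let $Z$ be the convex hull of the $0$--$1$ points of $Q_c$, and take $z^*\in Q_c\setminus Z$. Raising a coordinate of a $0$--$1$ point of $Q_c$ to one keeps it in $Q_c$. Hence $Z$ is closed under raising coordinates within the cube, and $z^*\notin Z+\mathbb{R}_+^{D_c}$. By separation there is $q\in\mathbb{R}_+^{D_c}$ with $q\cdot z^*<\min_{z\in Z}q\cdot z$. Scale $q$ so that its coordinates sum to $\frac12$. Then $q\cdot z^*<\frac12$, since the all-ones vector is in $Z$.

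Let $\rho$ be the RUM that gives probability $\frac12$ to $c$ and probability $q(e)$ to $c\oplus\{e\}$ for each $e\in D_c$. By Lemma \ref{lem:local}, $z^*$ extends to a penalty, and so $\I(\rho)\leq q\cdot z^*$. Now let $w$ be any $0$--$1$ penalty. If it vanishes on $c$, its restriction to $D_c$ is in $Z$, and $w\cdot\rho>q\cdot z^*$. Otherwise $w\cdot\rho\geq\frac12>q\cdot z^*$. Thus $\F(\rho)>\I(\rho)$, and (2) fails. \qed

\subsection{Proof of Theorem \ref{thm:hard}}

By Theorem \ref{thm:exact} and Lemma \ref{lem:local}, a domain fails to be exact if and only if, for some rational $c$, the polytope of penalties vanishing on $c$ has a vertex $w$ that is not a $0$--$1$ vector. A certificate consists of $c$, $w$, and $M$ linearly independent constraints that are tight at $w$. It has polynomial size because the constraints have $0$--$1$ coefficients. By Lemma \ref{lem:gamma}, the feasibility of $w$ can be verified by finding a circuit of minimum weight in $\Gamma$. So exactness is in coNP.

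\medskip
\noindent\emph{Idea of the reduction.} On a domain containing all pairs, the conflict graphs are subgraphs of paths. We add one alternative that can close such a path into an odd ring. Ternary menus ensure that the path is unbroken only if it spells out a satisfying assignment of a given formula. This last device follows the reduction for paths with forbidden pairs of \citet{GMO}.

\medskip
\noindent\emph{Step 1: the domain.} Take an instance of 3-SAT with $k\geq2$ clauses. By repeating a clause we may assume that $k$ is even. Let $V_j$ be the set of occurrences of literals in clause $j$, and let $V$ be the disjoint union of the $V_j$. Add four \emph{terminals} $T=\{t_1,t_2,t_3,t_4\}$ and one more alternative $u$. Put $Y=V\cup T$ and $X=Y\cup\{u\}$. Two elements of $Y\setminus\{t_1\}$ are \emph{linked} if they lie in consecutive sets of the list
\[
\{t_2\},\ V_1,\ \dots,\ V_k,\ \{t_3\},\ \{t_4\}.
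\]
The domain consists of the following menus:
\begin{enumerate}
\item[(a)] all pairs in $Y$, and the four pairs $\{u,t\}$ with $t\in T$;
\item[(b)] $\{t_1,y,y'\}$, for all distinct $y,y'\in Y\setminus\{t_1\}$ that are not linked;
\item[(c)] $\{v,v',y\}$, for all occurrences $v,v'$ of opposite literals and all $y\in Y\setminus\{v,v'\}$.
\end{enumerate}

\medskip
\noindent\emph{Step 2: the conflicts.} Fix a preference $P$ and let $c=c_P$. List $Y$ from worst to best as $y_1,y_2,\dots$, and put $e_i=\{y_i,y_{i+1}\}$. Let $y_r$ be the best terminal below $u$ and $y_s$ the worst terminal above $u$. Put $f=\{u,y_r\}$ and $g=\{u,y_s\}$, omitting either if the terminal does not exist. We identify a binary menu with its reversal, and use the word ``open'' with reference to the menus contained in $Y$.

By Lemma \ref{lem:open}, a free deviation at a menu contained in $Y$ is an open $e_i$. Reversing a pair $\{u,t\}$ other than $f$ and $g$ creates a cycle with $y_r$ or $y_s$. So every free deviation is one of the following \emph{candidates}: an open $e_i$, $f$, or $g$.

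A \emph{triangle} is a set of three alternatives whose three pairs are menus. We claim that, for a set $S$ of candidates, $c\oplus S$ is irrational only if its binary choices are cyclic on some triangle. Suppose there is no such triangle. By Lemma \ref{lem:open}, the choices within $Y$ are then rationalized by an order $P'$. Every terminal chosen over $u$ is $P'$-better than every terminal over which $u$ is chosen, as otherwise the two would form a cyclic triangle with $u$. So $u$ can be inserted into $P'$, which proves the claim.

A triangle $xPyPz$ becomes cyclic exactly when either its long side $\{x,z\}$ alone or its two short sides alone are reversed. The only candidate that can be a long side is $e_r$, when $s=r+1$, and in that case it is not free. All other candidates are free. The conflicts are therefore the pairs of free candidates that are the short sides of a triangle. These are the pairs of the form
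\[
\{e_i,e_{i+1}\},\qquad\{f,g\},\qquad\{e_{r-1},f\}\text{ if }y_{r-1}\in T,\qquad\{g,e_s\}\text{ if }y_{s+1}\in T.
\]
Consequently the conflict graph is a forest unless it contains the ring $e_{r-1},e_r,\dots,e_s,g,f$, whose length is $s-r+4$. The ring is present if and only if
\begin{equation}\label{eq:ring}
T=\{y_{r-1},y_r,y_s,y_{s+1}\},\qquad s\geq r+2,\qquad e_{r-1},\dots,e_s\text{ are open}.
\end{equation}

\medskip
\noindent\emph{Step 3: a ring gives a satisfying assignment.} Assume \eqref{eq:ring}. Suppose first that $e_s=\{t_1,t\}$ for some terminal $t$. One of the two remaining terminals, say $t'$, is not linked to $t$. The menu $\{t_1,t,t'\}$ has $e_s$ as its two best alternatives, although $e_s$ is open. This contradiction shows that $t_1\in\{y_{r-1},y_r\}$.

For $r<i\leq s$, the elements $y_i$ and $y_{i+1}$ are linked, since otherwise the menu $\{t_1,y_i,y_{i+1}\}$ would prevent $e_i$ from being open. In particular $\{y_s,y_{s+1}\}=\{t_3,t_4\}$. As $y_{s-1}\in V$, we get $y_s=t_3$ and $y_{s-1}\in V_k$.

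It follows that $\{y_{r-1},y_r\}=\{t_1,t_2\}$. The set $\{t_1,t_2,y_{r+1}\}$ is not a menu, because $e_r$ is open. So $y_{r+1}$ is linked to $t_2$ and lies in $V_1$. The sequence $y_{r+1},\dots,y_{s-1}$ thus runs from $V_1$ to $V_k$ through linked elements, and it meets every $V_j$.

This sequence contains no opposite literals $y_i,y_j$ with $i<j$, since the menu $\{y_i,y_j,y_{j+1}\}$ would prevent $e_j$ from being open. Making all its literals true satisfies the formula. Hence, if the formula is unsatisfiable, every conflict graph is a forest, and the domain is exact by Corollary \ref{cor:graph}.

\medskip
\noindent\emph{Step 4: a satisfying assignment gives an odd ring.} Choose a true literal $v_j\in V_j$ in each clause. Let $P$ rank, from worst to best,
\[
t_1,\ t_2,\ u,\ v_1,\ \dots,\ v_k,\ t_3,\ t_4,
\]
followed by all other alternatives. Then $r=2$ and $s=k+3$. The two best alternatives of a menu of type (b) differ from $t_1$ and are not linked. A menu of type (c) contains an occurrence other than $v_1,\dots,v_k$, so its best alternative is above $t_4$. Hence $e_1,\dots,e_{k+3}$ are open, and \eqref{eq:ring} holds.

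The ring has odd length $k+5\geq7$, and by Step 2 the only conflicts among its elements are the consecutive pairs. Lemma \ref{lem:ring} gives a RUM that satisfies the correlation bounds and is not an RNUM. So all three properties in the theorem fail if the formula is satisfiable, and all three hold if it is not. \qed

\medskip
Steps 2 and 4 also apply with $V=\{v_1,v_2\}$ and no ternary menus. This gives the domain on seven alternatives mentioned in the text, in which only the pairs $\{u,v_1\}$ and $\{u,v_2\}$ are missing.

\subsection{Proof of Theorem \ref{thm:gap}}

\emph{Part (1).} We encode the usual expander example for the feedback arc set problem as choice data. Take a graph from Lemma \ref{lem:lps} with $n\geq12$ vertices and girth $\ell$. Orient it so that every vertex has three incoming and three outgoing arcs.

By the standard eigenvalue bound, any division of the vertices into equal halves is crossed by at least $(6-2\sqrt5)n/4\geq n/3$ edges. Exactly half of these point in each direction. Thus every ordering of the vertices has at least $n/6$ backward arcs, and every set of arcs that meets all circuits has at least $n/6$ elements.

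The alternatives are the vertices together with one new alternative $z_e$ for each arc $e$, so $N=4n$. For each arc $e=(u,v)$ we include the menus $\{u,z_e\}$ and $\{z_e,v\}$, and put
\[
\rho(u,\{u,z_e\})=p=\frac6n,\qquad\rho(z_e,\{z_e,v\})=1.
\]
To see that $\rho$ is a RUM, rank the vertices uniformly at random. For each arc $e=(u,v)$ with $u$ above $v$, insert $z_e$ between them with probability $2p\leq1$. In all other cases, place $z_e$ above all vertices.

A cycle that uses one of the two menus of an arc uses both. If it lies in the support of $\rho$, it must contain $(z_e,\{z_e,v\})$, and hence $(u,\{u,z_e\})$. So the cycles in the support correspond exactly to the circuits of the digraph.

A $0$--$1$ penalty either equals one on some $(z_e,\{z_e,v\})$, or equals one on $(u,\{u,z_e\})$ for a set of arcs that meets all circuits. In both cases $w\cdot\rho\geq1$, so the correlation bounds hold. On the other hand, let $w$ be $0$ on the observations in which some $z_e$ is chosen, $1/\ell$ on each $(u,\{u,z_e\})$, and $1$ outside the support. This is a penalty, and therefore
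\[
\I(\rho)\leq\frac{3np}{\ell}=\frac{18}{\ell}\leq\frac{27}{\log_5(N/4)}.
\]

\medskip
\noindent\emph{Part (2).} We may assume $\I(\rho)<1$. Take a penalty $w$ with $w\cdot\rho=\I(\rho)$ that vanishes on $c$. The number of menus may be exponential in $N$, but there are at most $N^2$ free deviations. Indeed, suppose that $(a,A)$ and $(a,B)$ are distinct deviations with $c(A)=c(B)=b$. Then $\{(a,A),(b,B)\}$ is a cycle in $c\oplus\{(a,A)\}$, so $(a,A)$ is not free. Hence a free deviation $(a,A)$ is determined by the pair $(a,c(A))$.

Form a digraph on $D_c$, with an arc $e\to f$ between distinct vertices if $\Gamma$ has a walk from $e$ to $f$ whose intermediate vertices all belong to $c$. Each of its circuits expands to a closed walk of $\Gamma$. By Lemma \ref{lem:gamma}, and since $w$ vanishes on $c$, the circuit has $w$-weight at least one. Lemma \ref{lem:fvs} gives a set $S\subseteq D_c$ that meets all its circuits and satisfies
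\[
\rho(S)\leq O(\log N\log\log N)\sum_{e\in D_c}w(e)\rho(e).
\]

Let $w'$ be the indicator of the union of $S$ and the deviations that are not free. If all deviations in a cycle are free, then there are at least two of them, and they form a circuit of our digraph. So $w'$ is a $0$--$1$ penalty. By Lemma \ref{lem:local}, $w=w'=1$ on the deviations that are not free. Therefore $\F(\rho)\leq w'\cdot\rho\leq O(\log N\log\log N)\,\I(\rho)$. \qed

\subsection{Proof of Proposition \ref{pro:demand}}

Let $L=2$. We may assume $\I(\rho)<1$. By Lemma \ref{lem:dual}, some optimal penalty $w$ vanishes on a choice function $c$ contained in the support of $\rho$. Raising $w$ to one outside the support costs nothing. By Lemmas \ref{lem:local} and \ref{lem:cover}, it then suffices to show that the conflicts contained in the support form a bipartite graph.

With two goods, the weak axiom of revealed preference implies the strong axiom \citep{Rose}. Each of these conflicts is therefore a pair $\{(a,A_j),(b,A_k)\}$ with $a\subseteq B_k$ and $b\subseteq B_j$. As both deviations are free, $c(A_j)\not\subseteq B_k$ and $c(A_k)\not\subseteq B_j$. In particular, the two budget lines cross.

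Patches are intervals, so a deviation on a budget line moves either to the left or to the right of the patch chosen by $c$. The steeper line is inside the other budget to the right of the crossing point, and the flatter line is inside the other budget to the left of it. Hence one of the two deviations moves right and the other moves left. This is the required bipartition.

For $L=3$, take prices $\frac14(2,1,1)$, $\frac14(1,2,1)$ and $\frac14(1,1,2)$. On the first budget, let half of the consumers choose the corner $(2,0,0)$ and half choose $(0,2,2)$. Define demand on the other two budgets symmetrically. Each corner is strictly inside both other budgets, and each of the remaining bundles is outside both. So a consumer is irrational exactly when she chooses at least two corners.

The average number of corners is $3/2$, which gives $\I(\rho)\leq3/4$. Assigning each pair of corners to a quarter of the population attains this bound. A rational correspondence must omit at least two corners, each of probability $\frac12$, so $\F(\rho)=1$. For $L>3$, add goods that nobody buys. \qed

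\end{document}
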